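\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MET}{MET^{<0}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\var}{var}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{add}{Addendum}

\title{\Large\bf An elementary proof that the space of pinched negatively curved metrics with identical ends is highly non-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
We reprove Bustamante's theorem on the homotopy groups of the space of finite volume, pinched negatively curved metrics with prescribed ends. An explicit family of diffeomorphisms and a Pontryagin--Thom construction take the place of pseudoisotopy theory. The proof works in every dimension $n\geq 8$.
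\end{abstract}

\section{Introduction}

Let $M$ be a connected noncompact smooth manifold of dimension $n$. Write $\MET(M)$ for the space of complete, finite volume Riemannian metrics on $M$ whose sectional curvatures lie between two negative constants, with the compact-open $C^\infty$-topology. For $g\in\MET(M)$ and a compact set $K\subset M$, let $\MET_K(M,g)$ be the subspace of metrics equal to $g$ outside $K$. The direct limit of these subspaces over an exhaustion of $M$ is denoted by $\MET_\infty(M,g)$. As usual, $(\Z/p)^\infty$ is the direct sum of countably many copies of $\Z/p$.

\begin{thm}\label{main}
Suppose that $n\geq 8$ and $g\in\MET(M)$. Let $\mathcal K$ be any component of $\MET_\infty(M,g)$. Then
\begin{enumerate}
\item $\MET_\infty(M,g)$ has infinitely many path components;
\item $\pi_1(\mathcal K)$ contains $(\Z/2)^\infty$;
\item $\pi_{2p-4}(\mathcal K)$ contains $(\Z/p)^\infty$ for every odd prime $p$.
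\end{enumerate}
\end{thm}

Bustamante \cite{Bu} proved the three statements for $n\geq 10$, $n\geq 14$ and $n>4p+2$ respectively, by adapting the argument of Farrell and Ontaneda for closed manifolds \cite{FO10}. That argument follows a closed geodesic as the metric varies, straightens it by a parametrized isotopy, and compactifies the cyclic cover. The outcome is a family of topological pseudoisotopies. Its nontriviality rests on Igusa's stability theorems and on computations in the algebraic $K$-theory of spaces.

None of these steps is needed here. Let $\gamma$ be a deck transformation with an axis. A geodesic ray that starts at a point $b$ and heads for the repelling end of the axis never passes through $\gamma^mb$, for $m\geq1$. This observation turns a disc of negatively curved metrics into a nullbordism of a certain framed manifold. For an explicit family of diffeomorphisms, we compute the bordism class of that manifold from one linking number. Besides textbook geometry and topology, we use only the existence of a closed geodesic and the classical elements $\eta$, $\eta^2$, $\alpha_1$ in the homotopy groups of $S^3$.

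Several ideas are borrowed. Moving $g$ by diffeomorphisms supported near a closed geodesic is the strategy of \cite{FO10}, and we use the condition on the ends as \cite{Bu} does, to obtain bi-Lipschitz bounds. Our diffeomorphisms are the \emph{barbell maps} of Budney and Gabai \cite[Section 2]{BG}. They propose Hopf-linked barbells, identify the effect of the basic barbell map on a cross section with a Whitehead product, and detect it by ordered pairs of points on parallel lines. We prove the versions we need. The invariant $J_m$ below is a variant of their count and of constructions of Dax \cite{Da} and Goodwillie \cite{Go}. Asymptotic rays were brought into this subject by Farrell and Jones \cite{FJ}. In \cite{BG} and \cite{Ni}, barbells in negatively curved manifolds are used to study automorphism groups. The link with spaces of metrics, Proposition \ref{obstruction}, is new to our knowledge.

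Section \ref{rays} contains the facts about geodesic rays. Theorem \ref{main} is proved in Section \ref{groups}.

\section{Geodesic rays in negatively curved manifolds}\label{rays}

Let $X$ be the universal cover of $M$ and $\Gamma$ its group of deck transformations. A metric on $M$ and its lift to $X$ have the same name. Being complete, of finite volume and of pinched negative curvature, $(M,g)$ contains a closed geodesic \cite{BBS}. Let $A\subset X$ be a line covering it. The stabilizer of $A$ in $\Gamma$ acts freely and properly on $A$, so it is infinite cyclic; let $\gamma$ be a generator. We measure distances $d$ in $X$ with the constant multiple of $g$ for which $\gamma$ translates $A$ by $5$. Its curvature is at most $-\kappa^2$ for some $\kappa>0$.

We use the following standard facts. Triangles in $X$ are $\delta$-thin for some $\delta$, and quasi-geodesic segments with given constants stay uniformly close to the geodesics with the same endpoints (the Morse lemma) \cite[III.H.1]{BH}. In a Hadamard manifold the distance to a convex set is a convex function \cite[II.2]{BH}. By Jacobi field comparison, the nearest point projection $X\to A$ has derivative of norm at most $1/\cosh(\kappa\rho)$ at distance $\rho$ from $A$.

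Write points of $\R^{n-1}=\R^3\times\R^3\times\R^{n-7}$ as $y=(x,v,z)$, and put $R(x,v,z)=(v,x,R'z)$. Here $R'$ is the identity or a reflection, chosen so that $R$ preserves orientation exactly when $\gamma$ does. Thus $R^2=1$. Fix a unit vector $e\in\R^{n-1}$ with $Re=e$.

\begin{lemma}\label{coordinates}
There are global coordinates $(\theta,y)\in\R\times\R^{n-1}$ on $X$ and a constant $C_0$ such that:
\begin{itemize}
\item[i)] $\gamma(\theta,y)=(\theta+5,Ry)$;
\item[ii)] $\theta$ is the arclength coordinate of the nearest point of $A$, and $|y|$ equals the distance to $A$ whenever either is at least $4$;
\item[iii)] if $T=\{|y|\leq3\}$ and $\sigma\in\Gamma-\langle\gamma\rangle$, then $\sigma T$ is disjoint from $T$ and $\theta(\sigma T)$ has diameter at most $C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fermi coordinates for an orthonormal normal frame along $A$ with monodromy $R$ satisfy i) and ii). As $n\geq3$, a generic $\gamma$-invariant graph close to $A$ projects to an embedded circle in $M$. Change coordinates by an equivariant diffeomorphism that preserves $\theta$, is supported in $\{|y|<4\}$, and takes a thin tube about this graph onto $\{|y|\leq3\}$. Then $\sigma T\cap T=\emptyset$.

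Since $\theta$ is $1$-Lipschitz, it remains to bound the length of $\theta(\sigma A)$. Let $a,b\in\sigma A$ project to $a',b'\in A$. The quadrilateral $aa'b'b$ is $2\delta$-thin, and its sides $[a,a']$ and $[b,b']$ project to points. So every point of $[a',b']$ farther than $2\delta$ from both ends is within $2\delta$ of $\sigma A$. Fix $o\in A$. If $\gamma^io$ is such a point, then for some $l$ the element $\gamma^{-i}\sigma\gamma^l$ moves $o$ by at most $2\delta+5$. Different values of $i$ give different elements, since otherwise a nontrivial power of $\gamma$ would have both $A$ and $\sigma A$ as axes. Only finitely many elements of $\Gamma$ move $o$ so little, so $d(a',b')$ is bounded independently of $\sigma$.
\end{proof}

From now on we add and subtract points of $X=\R^n$ in these coordinates. Put
\[
H=\{(\theta,0)\mid\theta>0\},\qquad A^-=A\cap\{\theta\leq0\}.
\]
For $b\in X$, let $L(b)$ be the union of the perpendicular from $b$ to $A$ and the half line $A\cap\{\theta\leq\theta(b)\}$.

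\begin{lemma}\label{ray}
Let $g_s$, $s\in D^{k+1}$, be a continuous family in $\MET_\infty(M,g)$. From each $b\in X$ there starts exactly one unit speed $g_s$-geodesic ray $u\mapsto\Phi^s_u(b)$ that stays at bounded distance from $A^-$. It is continuous in $(s,b,u)$, and it lies within a distance $C$ of $L(b)$, with $C$ independent of $s$ and $b$.
\end{lemma}

\begin{proof}
A compact subset of the direct limit lies in one $\MET_K(M,g)$. Hence the $g_s$ are uniformly bi-Lipschitz to $g$, and their geodesics in $X$ are uniform quasi-geodesics for $d$. By the Morse lemma and the thinness of triangles, the $g_s$-segments from $b$ to points far out on $A^-$ lie within a uniform distance $C$ of $L(b)$. A subsequence converges to a ray as required.

Any such ray has $\theta\to-\infty$, so it is at finite Hausdorff distance from $A^-$. Given two of them, the $g_s$-distance to the second is a bounded convex function along the first, and it vanishes at $b$. So the rays coincide. Finally, if $(s_i,b_i)\to(s,b)$, every limit of the corresponding rays is a $g_s$-ray from $b$ within $C$ of $L(b)$. Uniqueness now gives continuity.
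\end{proof}

\begin{coro}\label{avoid}
Let $m\geq1$. The vector $\Phi^s_u(b)-\gamma^mb$ is never zero. On the set of triples $(s,b,u)$ for which it lies in $H$, both $u$ and $d(b,A)$ are bounded.
\end{coro}

\begin{proof}
By uniqueness, $\Phi^s$ is a semiflow that commutes with $\gamma$. So $\Phi^s_u(b)=\gamma^mb$ would give $\Phi^s_{iu}(b)=\gamma^{im}b$ for all $i\geq1$. This is impossible, because $\theta\leq\theta(b)+C$ on the ray.

Let $a=\Phi^s_u(b)$ and suppose that $a-\gamma^mb\in H$. Then $a$ and $b$ have the same value of $|y|$, and $5m<\theta(a)-\theta(b)\leq C$. Suppose that $\rho=d(b,A)$ exceeds $2C+4$. Then $d(a,A)=\rho$, so a point of $L(b)$ within $C$ of $a$ lies on the perpendicular, within $C$ of $b$. Thus $d(a,b)\leq2C$. Projecting $[a,b]$ to $A$ gives
\[
5m\leq\frac{2C}{\cosh(\kappa(\rho-2C))}.
\]
Hence $d(b,A)$ is bounded. It follows that $d(a,A)$, $d(a,b)$ and $u$ are bounded as well.
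\end{proof}

\section{Homotopy groups of $\MET_\infty(M,g)$}\label{groups}

We first fix a form of the Pontryagin--Thom construction. Let $V$ be $S^k$, $S^k\times[0,1]$ or $D^{k+1}$. Call a continuous map
\[
G:V\times\R^{n-1}\times[0,\infty)\longrightarrow\R^n-\{0\}
\]
\emph{admissible} if $G^{-1}(H)$ is compact and misses the face $u=0$, where $u$ is the last variable. Note that $H$ is a closed framed submanifold of $\R^n-\{0\}$. For $V=S^k$, stably framed as the boundary of $D^{k+1}$, a transverse approximation makes $G^{-1}(H)$ a closed stably framed $(k+1)$-manifold. Its bordism class $[G]$ lies in the stable stem $\pi^S_{k+1}$. This class depends only on $G$ near $G^{-1}(H)$ and is unchanged by admissible homotopies. It vanishes if $G$ has an admissible extension over $D^{k+1}$.

Let $\cD$ be the group of diffeomorphisms of $X$ that commute with $\gamma$ and are supported in the interior of $T$, with the $C^\infty$-topology. For a family $F_s\in\cD$, $s\in S^k$, and an integer $m\geq1$, put
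\begin{equation}\label{G}
G(s,y,u)=F_s(0,y-ue)-\gamma^mF_s(0,y),\qquad J_m(F)=[G].
\end{equation}
The map $G$ is admissible. It has no zeros, because $F_s$ is injective and commutes with $\gamma$, and its $\theta$-component at $u=0$ is $-5m$. If $G(s,y,u)\in H$, then $(0,y)$ and $(0,y-ue)$ are both in $T$ or both outside it, and in the second case the $\theta$-component would again be $-5m$. So $G^{-1}(H)$ is compact.

For $k\geq1$ we obtain a homomorphism $J_m:\pi_k\cD\to\pi^S_{k+1}$, since a sum of families gives a disjoint union of preimages. For $k=0$ the two points of $S^0$ contribute with opposite signs, and the identity contributes nothing.

\begin{propo}\label{barbell}
For each odd $m\geq1$ there is a map $\beta_m:\pi_{k+4}(S^3)\to\pi_k\cD$, a homomorphism if $k\geq1$, such that
\[
J_m(\beta_m\alpha)=\pm m\,\Sigma^\infty\alpha,\qquad J_{m'}(\beta_m\alpha)=0\quad\text{for }m'\geq2m.
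\]
Here $\Sigma^\infty\alpha\in\pi^S_{k+1}$ is the stable class of $\alpha$.
\end{propo}

\begin{proof}
\emph{Step 1: the barbell.} Put $j=n-4$ and $Y=\{x=0\}\subset X$, so that $\dim Y=j+1$. Let $Q\subset Y$ be the unit ball centered at $(-2,0)$, and let $S_-=\partial Q$. Let $S_+$ be the unit $3$-sphere in $\{x=0,\ z=0\}$ centered at $(5m-3,0)$. Join these spheres by a \emph{bar}, a graph $y=\zeta(\theta)$ in $Y$ over $[-1,5m-4]$. We require that $\zeta$ vanish at the ends, that $|\zeta|<2$ throughout, and that $|\zeta|>1$ on $[0,5m-5]$. Let $W$ be the union of the two spheres and the bar.

As $m$ is odd, $\gamma^mS_-$ is the unit sphere in $\{v=0\}$ centered at $(5m-2,0)$. It forms a Hopf link with $S_+$. Translates of the spheres under $\langle\gamma\rangle$ have disjoint $\theta$-ranges except for such pairs, and the bar meets these translates only at its ends. So for generic $\zeta$ the translates of $W$ are pairwise disjoint. Put $a_+=(5m-2,0)\in S_+$ and $a_-=(-3,0)\in S_-$. Then
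\begin{equation}\label{crossing}
a,b\in W\ \text{ and }\ a-\gamma^mb\in H\quad\Longleftrightarrow\quad(a,b)=(a_+,a_-).
\end{equation}
Indeed, comparing $\theta$-coordinates forces $a\in S_+$ and $b\in S_-$, and comparing $y$-coordinates then forces $y=0$. This crossing is transverse: the tangent spaces of $S_+$ and $\gamma^mS_-$ there are the $v$-space and the $(x,z)$-space.

Let $U$ be a thin closed regular neighborhood of $W\cup Q$ in $Y$ that meets each hyperplane $\theta=5r$, $0\leq r<m$, in a small $j$-disc $D_r$ across the bar. Put
\[
N=U-\operatorname{int}Q,\qquad B=[-\epsilon,\epsilon]^3\times N,
\]
where the cube lies in the $x$-directions. Both $N$ and $B$ deformation retract onto $W\simeq S_+\vee S_-$. We take $B$ so thin that it lies in the interior of $T$, that $\theta(B)\subset(-5,5m)$, and that its translates under $\langle\gamma\rangle$ are disjoint. These translates meet the hyperplane $\Delta=\{\theta=0\}$ in the $m$ discs
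\[
E_r=\gamma^{-r}\big([-\epsilon,\epsilon]^3\times D_r\big),\qquad 0\leq r<m.
\]
For generic $\zeta$ and thin $B$, no line parallel to $e$ meets two of them.

\smallskip
\emph{Step 2: the diffeomorphisms.} The manifold $U$ is the boundary connected sum of a tubular neighborhood of $S_+$ and a ball. In this step and the next we identify it with the closed $\frac12$-neighborhood of the unit sphere $S^3\subset\R^4\subset\R^{j+1}$. We arrange that $S_+$ is homotopic to $S^3$ and, by the disc theorem, that $Q$ is the ball of radius $\frac14$ about the base point $*\in S^3$.

Choose a smooth function $\chi$ on $\R^{j+1}$ that equals $1$ on $\{|w|\leq\frac13\}$ and has support in $\{|w|<\frac12\}$. Given a smooth based loop $f$ in $S^3$, the flow of the time-dependent vector field $\chi(w-f(t))f'(t)$ translates a neighborhood of $Q$ along $f$. Let $P_{f,t}$ be the inverse of its time $t$ map. Then $P_f=P_{f,1}$ is the identity near $Q$ and near $\partial U$, so it restricts to a diffeomorphism of $N$.

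Represent $\alpha\in\pi_{k+4}(S^3)$ by a smooth family of loops $f_a$, indexed by the points $a=(s,x)$ of the cube $\mathcal I=[0,1]^k\times[-\epsilon,\epsilon]^3$. We take it to be equal to $*$ near the boundary of $\mathcal I\times[0,1]$. Define
\[
F_s(x,w)=\big(x,P_{f_{(s,x)}}(w)\big)
\]
on $B$. Extend $F_s$ equivariantly to the translates of $B$ under $\langle\gamma\rangle$, and by the identity elsewhere. This gives a based family $F:S^k\to\cD$, whose class is $\beta_m\alpha$. The construction respects homotopies and concatenation in $s$, so $\beta_m$ is well defined, and additive if $k\geq1$.

\smallskip
\emph{Step 3: the effect on a cross section.} For $\mu:(D^j,\partial D^j)\to(N,\partial U)$, the maps $(a,w)\mapsto P_{f_a}(\mu(w))$ and $(a,w)\mapsto\mu(w)$ agree on the boundary of $\mathcal I\times D^j$. Let $\var(\mu)\in\pi_{k+n-1}(N)$ be their difference; base points do not matter, as $N$ is simply connected. It depends only on the homotopy class of $\mu$ as a map of pairs. Let $\iota_\pm$ be the classes of $S_\pm$. We claim that $\var(D_r)$ is a Whitehead product,
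\begin{equation}\label{whitehead}
\var(D_r)=\pm[\iota_+\circ\alpha,\ \iota_-],
\end{equation}
with a sign independent of $r$ when the discs $D_r$ are oriented in parallel.

Let $\ell$ be a degree one map from $D^j$ to the sphere $|w|=\frac12$ that collapses $\partial D^j$ to a vector $o$ orthogonal to $\R^4$. Put $\mu=*+\ell$. The part of $N$ with $\theta\leq5r$ is an annulus between $S_-$ and the union of $D_r$ with a disc in $\partial U$. So, for a suitable orientation, $\mu$ and all the $D_r$ represent the image of $\iota_-$ in $\pi_j(N,\partial U)$. It therefore suffices to find $\var(\mu)$. Consider
\[
\mathcal I\times[0,1]\times D^j\longrightarrow N,\qquad(a,t,w)\longmapsto P_{f_a,t}\big(f_a(t)+\ell(w)\big).
\]
For $w\in\partial D^j$ this map equals $f_a(t)+o\in\partial U$, which represents $\iota_+\circ\alpha$. For $(a,t)\in\partial(\mathcal I\times[0,1])$ it equals $\mu(w)$, except on the face $t=1$, where it equals $P_{f_a}(\mu(w))$. Thus its restriction to the boundary, which is nullhomotopic, differs by $\pm\var(\mu)$ from the map defining the Whitehead product. This proves \eqref{whitehead}.

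\smallskip
\emph{Step 4: the invariant.} Formula \eqref{G} involves only the maps $\psi_s=F_s|_\Delta$. Consider any family $\psi_s:\Delta\to X$ that is the inclusion off the interiors of the $E_r$ and sends $E_r$ into $\gamma^{-r}B$. Then $\psi_s(\Delta)$ is disjoint from $\gamma^m\psi_s(\Delta)$, and it lies in $\{|\theta|<5m\}$. The latter fact gives $J_{m'}(F)=0$ for $m'\geq2m$. It also shows that $\psi_s(y-ue)-\gamma^m\psi_s(y)$ can lie in $H$ only if
\[
\theta(\psi_s(y-ue))>0>\theta(\psi_s(y)).
\]
In that case $y-ue$ and $y$ are distinct points of the discs, and hence of the same disc $E_r$. So all these families give admissible maps, and we may compute $J_m(F)$ after deforming $\psi$ through them.

Deform $\psi$ so that a collar of each $E_r$ is mapped into $\Delta$ and the remaining disc is mapped by $\gamma^{-r}\omega_s\gamma^r$. Here $\omega$ is any chosen representative of \eqref{whitehead} with values in $W$, constant on the boundary of the disc and at the base point of $S^k$. Up to translating the disc and sliding the base point along the bar, one $\omega$ serves for all $r$. Conjugation by $\gamma^r$ fixes $e$ and $H$, and it changes the orientations of source and target by the same sign. Hence the $m$ discs contribute the same framed bordism class.

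Collapse the bar, and regard $\omega$ as a compactly supported map $\R^k\times\R^{n-1}\to S_+\vee S_-$ with components $\omega^+$ and $\omega^-$. By \eqref{crossing} and transversality, the contribution of one disc is, up to sign, the framed preimage of $a_+\wedge a_-$ under
\[
h(\omega):S^{k+n}\to S_+\wedge S_-,\qquad(s,y,u)\mapsto\omega^+(s,y-ue)\wedge\omega^-(s,y).
\]
Here $S^{k+n}$ is the one-point compactification of $\R^k\times\R^{n-1}\times(0,\infty)$. (This is a Hopf invariant; compare \cite{BS}.)

Choose $\omega=(\alpha\vee1)\circ\omega_0$, where $\omega_0:S^{k+n-1}\to S^{k+4}\vee S^j$ is the standard Whitehead product map, suitably oriented. Then $h(\omega)=(\alpha\wedge1)\circ h(\omega_0)$, and $h(\omega_0)$ is a map between $(k+n)$-spheres. The preimages under $\omega_0$ of one point from each wedge summand form a Hopf link in $\R^{k+n-1}$. Viewing this link along $e$, the degree of $h(\omega_0)$ is the signed number of crossings of the first component under the second. That is the linking number, $\pm1$. So each disc contributes $\pm\Sigma^\infty\alpha$, and $J_m(F)=\pm m\,\Sigma^\infty\alpha$.
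\end{proof}

For $F\in\cD$, let $\widetilde F$ equal $\sigma F\sigma^{-1}$ on $\sigma T$ for each $\sigma\in\Gamma$, and the identity elsewhere. By Lemma \ref{coordinates} this is a well-defined diffeomorphism of $X$. It commutes with $\Gamma$, equals $F$ near $T$, and changes $\theta$ by at most $C_0$ outside $T$. It covers a diffeomorphism of $M$ supported in the compact image of $T$. Pushing $g$ forward by the latter gives a continuous map
\[
\Lambda:\cD\longrightarrow\MET_\infty(M,g).
\]

\begin{propo}\label{obstruction}
There is an integer $m_0$ with the following property. If $F:S^k\to\cD$ is continuous and $\Lambda\circ F$ extends over $D^{k+1}$, then $J_m(F)=0$ for all $m\geq m_0$.
\end{propo}

\begin{proof}
Let $c_0(y,u)$ be the ray of Lemma \ref{ray} that starts at $(0,y)$, for the metric $g$ itself. Then $\theta(c_0)\leq C_1$ for a constant $C_1\geq0$. Choose $m_0$ with $5m_0>C_1+2C_0$, and let $m\geq m_0$.

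Let $g_s$, $s\in D^{k+1}$, be the extension. For $s\in S^k$ and $t\in[0,1]$, let $b_{ts}(y)$ be the point at the fraction $t$ of the way along the $g$-geodesic from $(0,y)$ to $\widetilde F_s(0,y)$. The maps $\widetilde F_s$ move points by a uniformly bounded distance, so $b_s(y)$ is at bounded distance from $(0,y)$ for all $s\in D^{k+1}$. By Corollary \ref{avoid}, the map
\[
(s,y,u)\longmapsto\Phi^s_u(b_s(y))-\gamma^mb_s(y)
\]
is admissible over $D^{k+1}$. Its restriction $G_0$ to $S^k$ therefore has $[G_0]=0$.

For $s\in S^k$, the map $\widetilde F_s:(X,g)\to(X,g_s)$ is an isometry at bounded distance from the identity. By uniqueness of rays, $\Phi^s_u(b_s(y))=\widetilde F_s(c_0(y,u))$. So $G_0$ is the start of the homotopy
\[
G_\lambda(s,y,u)=\widetilde F_s(c_\lambda(y,u))-\gamma^m\widetilde F_s(0,y),\qquad
c_\lambda(y,u)=(1-\lambda)\,c_0(y,u)+\lambda\,(0,y-ue).
\]

We check that this homotopy is admissible. It has no zeros, because $\theta(c_\lambda)\leq C_1<5m$, and its $\theta$-component at $u=0$ is $-5m$. Suppose that $G_\lambda(s,y,u)\in H$. Then $c_\lambda(y,u)$ and $(0,y)$ are both in $T$ or both outside it. In the second case the $\theta$-component of $G_\lambda$ would be at most $C_1+2C_0-5m<0$. So both points are in $T$. Moreover $\theta(c_\lambda(y,u))$ is bounded below, since $\widetilde F_s$ moves points by a bounded distance. Thus $|y|\leq3$ and $c_\lambda(y,u)$ lies in a fixed compact set. On the other hand, for $|y|\leq3$ the ray $c_0$ has bounded $y$-component and $\theta(c_0)\to-\infty$ uniformly. So $c_\lambda(y,u)\to\infty$ as $u\to\infty$, uniformly in $\lambda$ and $y$. Hence $u$ is bounded, as required.

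Finally, $\widetilde F_s=F_s$ near $T$. So $G_1$ and the map \eqref{G} have the same preimage of $H$ and agree near it. Therefore $J_m(F)=[G_1]=[G_0]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $g$ by a metric in $\mathcal K$ does not change $\MET_\infty(M,g)$, so we may take $g$ as base point. Let $(k,p)$ be $(0,2)$, $(1,2)$, or $(2p-4,p)$ with $p$ an odd prime. In each case $\pi_{k+4}(S^3)$ contains an element $\alpha$ of order $p$ with $\Sigma^\infty\alpha\neq0$, namely $\eta$, $\eta^2$ or $\alpha_1$ \cite[Chapters V and XIII]{To}.

Let $m_1<m_2<\cdots$ be the powers of $2p+1$ that exceed $m_0$, and put $\xi_i=\beta_{m_i}\alpha\in\pi_k\cD$. The $m_i$ are odd, congruent to $1$ modulo $p$, and satisfy $m_{i+1}\geq2m_i$. By Proposition \ref{barbell},
\[
J_{m_i}(\xi_i)=\pm\Sigma^\infty\alpha,\qquad J_{m_i}(\xi_l)=0\quad\text{for }l<i.
\]

Suppose that $k=0$ and $l<i$. The family over $S^0$ formed by representatives of $\xi_l$ and $\xi_i$ has $J_{m_i}\neq0$. By Proposition \ref{obstruction}, their images under $\Lambda$ lie in different path components. This proves 1.

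Suppose that $k\geq1$. The group $\pi_k\cD$ is abelian, because $\cD$ is a topological group, and $p\,\xi_i=0$ for all $i$. If $\xi=t_1\xi_1+\cdots+t_i\xi_i$ with $t_i$ not divisible by $p$, then $J_{m_i}(\xi)=\pm t_i\Sigma^\infty\alpha\neq0$. By Proposition \ref{obstruction}, $\Lambda_*\xi\neq0$. So the classes $\Lambda_*\xi_i$ generate a copy of $(\Z/p)^\infty$. This proves 2 and 3.
\end{proof}

The argument also covers the closed manifolds of \cite{FO10}.

\begin{add}
The conclusions of Theorem \ref{main} hold for the space of all negatively curved metrics on a closed negatively curved manifold of dimension $n\geq8$. In both settings the classes constructed above are represented by metrics isometric to $g$. They remain distinct in the corresponding space of nonpositively curved metrics (compare \cite{FO15}).
\end{add}

\begin{proof}
We did not use that $M$ is noncompact, and every metric in the image of $\Lambda$ is isometric to $g$. Lemma \ref{ray} and Corollary \ref{avoid} require only that the manifolds $(X,g_s)$ be Hadamard and uniformly bi-Lipschitz to $(X,g)$. So Proposition \ref{obstruction} applies to extensions by nonpositively curved metrics.
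\end{proof}

\end{document}
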